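\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\db}{\bar\partial}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Local wall-crossing by Gram--Schmidt]{Local wall-crossing for Hermitian Yang--Mills connections by Gram--Schmidt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a semistable bundle on a compact K\"ahler manifold $(X,\omega)$, with locally free graded object $\Gr(E)$. Suppose that $E$ is stable for K\"ahler forms $\omega_t$ tending to $\omega$. A theorem of Clarke and Tipler, extended by Delloque, says that the Hermitian Yang--Mills connections on $E$ converge to one on $\Gr(E)$. We give a short proof. The gauge in which they converge is built by a Gram--Schmidt process along a Jordan--H\"older filtration, and each step is controlled by the Bochner formula and one integration by parts.
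\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. The slope of a torsion-free sheaf $S$ for a K\"ahler class $\alpha$ is $\mu_\alpha(S)=c_1(S)\cdot\alpha^{n-1}/\rk S$. A metric on a holomorphic bundle is \emph{Hermite--Einstein}, and its Chern connection is \emph{Hermitian Yang--Mills} (HYM), if the curvature satisfies $i\Lambda_\omega F=cI$ for a constant $c$. The Donaldson--Uhlenbeck--Yau theorem \cite{Do,UY} says that every stable bundle has such a metric.

Throughout, $E$ is an $[\omega]$-semistable holomorphic bundle of rank $r$ which is \emph{sufficiently smooth}. This means that it has a filtration by holomorphic subbundles
\[
0=E_0\subset E_1\subset\dots\subset E_\ell=E
\]
whose quotients $G_j=E_j/E_{j-1}$ are stable, with the same slope as $E$. Put
\[
V_j=G_1\oplus\dots\oplus G_j,\qquad V=V_\ell=\Gr(E).
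\]
Fix an $\omega$-Hermite--Einstein metric on each $G_j$. Let $h$ be their direct sum and $A_0$ its Chern connection, which is HYM.

For a subsheaf $S\subset E$, consider the polynomial $\nu_S(\alpha)=\mu_\alpha(E)-\mu_\alpha(S)$. Let $\mathfrak E$ be the set of holomorphic subbundles $S\ne0,E$ with $\nu_S([\omega])=0$. Continuity of paths of tensors always refers to the $C^\infty$ topology.

\begin{theorem}\label{main}
\textup{(a)} There are only finitely many distinct polynomials $\nu_S$ with $S\in\mathfrak E$. For all $\alpha$ in some ball $B$ about $[\omega]$ in the K\"ahler cone, $E$ is $\alpha$-stable (resp.\ $\alpha$-semistable) if and only if $\nu_S(\alpha)>0$ (resp.\ $\nu_S(\alpha)\ge0$) for all $S\in\mathfrak E$.

\textup{(b)} Let $(\omega_t)_{t\in[0,1]}$ be a continuous path of K\"ahler forms with $\omega_0=\omega$, such that $E$ is $[\omega_t]$-stable for $t>0$. Then there is a continuous path of smooth bundle isomorphisms $u_t:V\to E$, $t\in(0,1]$, such that the Chern connection $A_t$ of $(u_t^{-1}\circ\db_E\circ u_t,\,h)$ is HYM for $\omega_t$, and for every $m$
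\[
\|A_t-A_0\|_{C^m}=O\bigl(\|\omega_t-\omega\|_{C^0}^{1/2}\bigr)\qquad\text{as }t\to0 .
\]
\end{theorem}

Part (a) divides $B$ into semialgebraic sets on which $E$ is stable, strictly semistable and unstable. A path of classes in the stable set tending to $[\omega]$ is represented, as in \cite{CT}, by forms $\omega_t=\omega+\sum\varepsilon_q(t)\beta_q$, where the fixed forms $\beta_q$ represent a basis of $H^{1,1}(X,\R)$. Part (b) applies to these forms. So Theorem~\ref{main} contains Proposition~1.1 and Theorem~1.2 of \cite{CT}.

\subsection*{Previous proofs}
Clarke and Tipler \cite{CT} proved the theorem, without the rate, when $E$ is simple and $\operatorname{Aut}(\Gr(E))$ is abelian. They construct a family of perturbed Kuranishi slices, reduce to finite-dimensional moment maps, apply a local convexity theorem for torus orbits, and compute the dual of the resulting cone.

Delloque \cite{De} removed the abelian hypothesis, using perturbed slices and the moment map flow. He also treats balanced metrics and semistable nearby classes. He obtains a finer rate, in which the square root falls only on the variation of the cohomology class.

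Klemyatin \cite{Kl} allows $\Gr(E)$ to be singular. He obtains subsequential convergence away from a blow-up set by Uhlenbeck compactness. He then identifies the reflexive extension of the limit with $\Gr(E)^{**}$, and the blow-up set with the singular set of $\Gr(E)$.

Part (a) is known to be the easy part; see \cite{GT}, \cite{De}, and the argument of Ross mentioned in \cite{CT}. We prove it in Section~\ref{sec:a} for completeness.

\subsection*{What is new}
The contribution of this paper is the proof of (b). It uses no Kuranishi space, moment map, flow or implicit function theorem, and no compactness or removal of singularities theorem for connections. No assumption on automorphisms is needed.

As in the earlier proofs, we take the Donaldson--Uhlenbeck--Yau theorem as given; it is the case $\ell=1$, $\omega_t=\omega$ of (b). It supplies a Hermite--Einstein metric $H_t$ on $E$ for each $t>0$, but gives no control as $t\to0$, where these metrics degenerate. That control is the following a priori estimate.

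\begin{theorem}\label{est}
Let $\omega_t$ be K\"ahler forms tending to $\omega$ in $C^\infty$ as $t\to0$, and put $\delta=\|\omega_t-\omega\|_{C^0}^{1/2}$. For $t>0$, let $H_t$ be an $\omega_t$-Hermite--Einstein metric on $E$. Then for small $t$ there are smooth bundle isomorphisms $f_t:V\to E$ such that, in every $C^m$ norm,
\[
f_t^{-1}\circ\db_E\circ f_t-\db_V=O(\delta),\qquad H_t(f_t\,\cdot\,,f_t\,\cdot\,)-h=O(\delta).
\]
If $H_t$ is continuous in $t$, so is $f_t$. If $\ell=1$, then $f_t$ is a positive constant times the identity.
\end{theorem}

We build $f_t$ on one summand $G_j$ at a time. We lift $G_j$ to $E_j$ so that the extension form is coclosed, subtract an orthogonal projection, and normalise the $L^2$ norm. The key point is that this forces the extension form to be small; see \eqref{key}. The separate ingredients are classical. The coclosed gauge is the one used by Kuranishi, rescaling of extension forms appears for instance in \cite{CT}, and normalised holomorphic maps are used in \cite{Do} to identify limits of connections.

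\section{Notation and standard facts}

In Sections 2--4 we work in the setting of Theorem~\ref{est}. We take $t$ small and often omit it from the notation. Constants $C$, and those implied by $O(\cdot)$, do not depend on $t$. An estimate with no norm specified is uniform on $X$. Write $\Lambda=\Lambda_\omega$, $\Lambda_t=\Lambda_{\omega_t}$ and $\Delta_t=i\Lambda_t\partial\db$. Then $i\Lambda_tF_{H_t}=c_tI$ and $i\Lambda F_{A_0}=c_0I$, where $c_t=2\pi n\,\mu_{[\omega_t]}(E)/[\omega_t]^n$ and $\omega_0=\omega$. Hence
\begin{equation}\label{small}
\Lambda_t-\Lambda=O(\delta^2),\qquad c_t-c_0=O(\delta^2).
\end{equation}

The bundles $G_j$ and $V_j$ always carry the fixed metric $h$, while $E$ carries $H_t$. On homomorphisms between them, $\nabla=\partial+\db$ is the induced Chern connection, $f^\dagger$ is the pointwise adjoint, and $|f|^2=\tr f^\dagger f$. Maps into $E_j$ are regarded as maps into $E$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm defined by $\omega$, with the volume form scaled to have total mass one. The formal adjoint $\db^*$ is also taken with respect to $\omega$.

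We use the following two standard facts.

\smallskip
\noindent\emph{The Bochner formula} \cite[Chapter III]{Ko}. A holomorphic section $\sigma$ of a Hermitian holomorphic bundle with Chern connection $D$ satisfies
\begin{equation}\label{bochner}
\Delta_t|\sigma|^2=|D\sigma|_{\omega_t}^2-(i\Lambda_tF_D\,\sigma,\sigma).
\end{equation}
Integrating this for $\omega$ shows that holomorphic maps between sums of the $G_j$ are parallel. Recall also that holomorphic endomorphisms of the stable bundle $G_j$ are scalars.

\smallskip
\noindent\emph{Green's inequality.} If $v$ is a smooth real function and $b\ge0$ is a constant, then
\begin{equation}\label{green}
\Delta_tv\ge-b\quad\Longrightarrow\quad\sup_Xv\le\frac{\int_Xv\,\omega_t^n}{\int_X\omega_t^n}+Cb .
\end{equation}
This follows from Green's formula, since the Green functions of the smoothly convergent metrics $\omega_t$ are uniformly bounded below. (Such a bound depends only on the dimension, an upper bound for the diameter, and lower bounds for the volume and the Ricci curvature \cite[Theorem 3.2]{BM}.)

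\smallskip
We also use linear elliptic estimates and the Poincar\'e, Sobolev and interpolation inequalities. These are applied only on fixed bundles built from $(V,h)$, so their constants do not involve $H_t$.

\section{The Gram--Schmidt process}

To a smooth bundle isomorphism $f:V_j\to E_j$ we attach
\[
a=f^{-1}\db f\in\Omega^{0,1}(\End V_j),\qquad k=f^\dagger f\in\Omega^0(\End V_j).
\]
Thus $f$ pulls $\db_E$ back to $\db_{V_j}+a$, and $H_t$ back to $h(k\,\cdot\,,\cdot)$. Let $\nabla_a=\nabla+a-a^\dagger$ be the Chern connection of $(\db_{V_j}+a,h)$, let $F_a$ be its curvature, and put
\[
R=c_tI-i\Lambda_tF_a .
\]

\begin{definition}
A family of isomorphisms $f=f_t:V_j\to E_j$, defined for small $t$, is \emph{good} if
\begin{enumerate}
\item[(G1)] $\db^*a=0$;
\item[(G2)] $k-I$ is $L^2$-orthogonal to all parallel endomorphisms of $V_j$;
\item[(G3)] $\|a\|_{C^m}=O(\delta)$ for every $m$.
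\end{enumerate}
\end{definition}

The first lemma says that a good family is almost parallel and almost isometric in $L^2$.

\begin{lemma}\label{iso}
If $f:V_j\to E_j$ is good, then
\[
R=O(\delta^2),\qquad\tr k\le\rk V_j+O(\delta^2),\qquad\|\nabla f\|=O(\delta),\qquad\|k-I\|=O(\delta).
\]
\end{lemma}

\begin{proof}
By (G3) we have $F_a=F_{A_0}+\partial a-(\partial a)^\dagger+O(\delta^2)$. By (G1) and the K\"ahler identity, $\Lambda\partial a=i\db^*a=0$. With \eqref{small}, this gives $R=O(\delta^2)$.

The map $f:(V_j,\db_{V_j}+a)\to E$ is holomorphic. The Chern connection $D$ of the corresponding bundle of homomorphisms satisfies $Df=\nabla f-f(a-a^\dagger)$ and $i\Lambda_tF_D\,f=fR$. So \eqref{bochner} gives
\begin{equation}\label{sub}
\Delta_t|f|^2\ge|Df|_{\omega_t}^2-C\delta^2|f|^2 .
\end{equation}
Testing (G2) against $I$ gives $\|f\|^2=\rk V_j$. Integrating \eqref{sub} against $\omega_t^n$ now gives $\|Df\|=O(\delta)$, and hence $\|\nabla f\|=O(\delta)$.

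Put $M=\sup|f|^2=\sup\tr k$. Since $\omega_t^n=(1+O(\delta^2))\,\omega^n$, inequalities \eqref{sub} and \eqref{green} give $M\le\rk V_j+C\delta^2M$. Thus $M\le\rk V_j+O(\delta^2)$.

Finally, (G2) lets us apply the Poincar\'e inequality to $k-I$:
\[
\|k-I\|\le C\|\nabla k\|\le2CM^{1/2}\|\nabla f\|=O(\delta).\qedhere
\]
\end{proof}

\begin{lemma}\label{gs}
For each $j=1,\dots,\ell$ there is a good family $V_j\to E_j$. It is continuous in $t$ if $H_t$ is.
\end{lemma}

\begin{proof}
For $j=1$, take the identity $G_1\to E_1$, multiplied by the positive constant that makes $\|f\|^2=\rk G_1$. Then $a=0$, and (G2) holds because parallel endomorphisms of $G_1$ are scalars.

Now let $f:V_{j-1}\to E_{j-1}$ be good, with associated $a$ and $k$. Call a smooth map $g:G_j\to E_j$ a \emph{lift} if its composite with $E_j\to G_j$ is a positive constant times the identity. Then $\db g$ takes values in $E_{j-1}$, so
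\[
\db g=f\gamma\qquad\text{for a unique }\gamma\in\Omega^{0,1}(\Hom(G_j,V_{j-1})).
\]
The map $\tilde f=(f,g):V_{j-1}\oplus G_j\to E_j$ is an isomorphism, with
\[
\tilde a=\begin{pmatrix}a&\gamma\\0&0\end{pmatrix},\qquad
\tilde k=\begin{pmatrix}k&f^\dagger g\\ g^\dagger f&g^\dagger g\end{pmatrix}.
\]
If $\phi$ is a section of $\Hom(G_j,V_{j-1})$, replacing $g$ by $g+f\phi$ replaces $\gamma$ by $\gamma+\db\phi+a\phi$. Let $N$ be the finite-dimensional space of holomorphic, equivalently parallel, sections of $\Hom(G_j,V_{j-1})$.

\smallskip
\noindent\emph{Choice of the lift.} Start from a lift independent of $t$, and modify it three times.
\begin{enumerate}
\item \emph{Make $\gamma$ coclosed.} The operator $\phi\mapsto\db^*(\db\phi+a\phi)$ maps $W^{2,2}\cap N^\perp$ to $L^2\cap N^\perp$. It differs from the isomorphism $\db^*\db$ by $O(\delta)$ in operator norm, so it is invertible for small $t$. Since $\db^*\gamma\in N^\perp$, there is a unique $\phi\in N^\perp$ with $\db^*(\gamma+\db\phi+a\phi)=0$. It is smooth by elliptic regularity. Replace $g$ by $g+f\phi$.
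\item \emph{Orthogonalise.} Subtract from $g$ its $L^2$-orthogonal projection $f\psi$ onto the space $fN$. This changes $\gamma$ by $-a\psi$. As $\psi$ is parallel, $\db^*(a\psi)=(\db^*a)\psi=0$, so $\gamma$ stays coclosed.
\item \emph{Normalise.} Multiply $g$, and hence $\gamma$, by the positive constant that makes $\|g\|^2=\rk G_j$.
\end{enumerate}
These operations are the inversion of an elliptic operator, the projection onto a subspace of constant finite dimension, and a scaling. Each depends continuously on $f$ and $H_t$, which gives the continuity assertion.

By construction $\tilde f$ satisfies (G1). Condition (G2) can be checked block by block, because the blocks of a parallel endomorphism are parallel. It holds for the upper left block by induction. It holds for the off-diagonal blocks because $\langle f^\dagger g,\psi\rangle=\langle g,f\psi\rangle=0$ for all $\psi\in N$. It holds for the lower right block because $\|g\|^2=\rk G_j$ and parallel endomorphisms of $G_j$ are scalars.

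\smallskip
\noindent\emph{Proof of} (G3). Applying $\db$ to $\db g=f\gamma$ gives $\db\gamma=-a\wedge\gamma$. Since also $\db^*\gamma=0$, and $a$ is bounded in every $C^m$, the elliptic estimate for $\db+\db^*$ gives $\|\gamma\|_{W^{m+1,2}}\le C_m\|\gamma\|_{W^{m,2}}$ for all $m\ge0$. By iteration and Sobolev embedding,
\begin{equation}\label{norms}
\|\gamma\|_{C^m}\le C_m\|\gamma\|\qquad\text{for all }m\ge0.
\end{equation}
It remains to bound $\|\gamma\|$. The Leibniz rule gives $\db(f^\dagger g)=(\partial f)^\dagger g+k\gamma$. The coclosed form $\gamma$ is orthogonal to this exact form, so
\begin{equation}\label{key}
\|\gamma\|^2=-\bigl\langle(\partial f)^\dagger g,\gamma\bigr\rangle-\bigl\langle(k-I)\gamma,\gamma\bigr\rangle .
\end{equation}
By Cauchy--Schwarz, Lemma~\ref{iso} for $f$, and \eqref{norms},
\[
\|\gamma\|^2\le\bigl(\|\nabla f\|\,\|g\|+\|k-I\|\,\|\gamma\|\bigr)\,\|\gamma\|_{C^0}\le C\delta\,\|\gamma\|+C\delta\,\|\gamma\|^2 .
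\]
For small $t$ the last term can be absorbed on the left. So $\|\gamma\|=O(\delta)$, and \eqref{norms} gives (G3) for $\tilde f$.
\end{proof}

\section{Proof of Theorem \ref{est}}

Let $f:V\to E$ be the good family given by Lemma~\ref{gs} for $j=\ell$. In view of (G3), it only remains to show that $s=k-I$ is $O(\delta)$ in every $C^m$. By Lemma~\ref{iso}, we know this in $L^2$.

Write $\nabla_a=\partial_a+\db_a$ also for the induced connection on $\End V$. The metric $h(k\,\cdot\,,\cdot)$ on $(V,\db_V+a)$ has curvature $F_a+\db_a(k^{-1}\partial_ak)$. It is the pull-back of $H_t$, so it is Hermite--Einstein:
\begin{equation}\label{HE}
i\Lambda_t\db_a(k^{-1}\partial_ak)=R .
\end{equation}

\smallskip
\noindent\emph{Uniform convergence.} The trace of \eqref{HE} reads $-\Delta_t\log\det k=\tr R=O(\delta^2)$. Applying \eqref{green} to $\pm\log\det k$ shows that $\log\det k$ has oscillation $O(\delta^2)$. Since $\|s\|=O(\delta)$, we have $|s|=O(\delta)$ at some point. Hence $\log\det k=O(\delta)$ everywhere. By the trace bound of Lemma~\ref{iso}, the eigenvalues $\lambda_1,\dots,\lambda_r>0$ of $k$ satisfy, at every point,
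\[
\sum_{q=1}^r(\lambda_q-1-\log\lambda_q)=\tr k-r-\log\det k\le C\delta .
\]
The function $\lambda-1-\log\lambda$ is nonnegative and proper on $(0,\infty)$, and vanishes only at $1$. Therefore $\|s\|_{C^0}\to0$.

\smallskip
\noindent\emph{Derivatives.} Expanding \eqref{HE} and multiplying by $k$ gives
\begin{equation}\label{semi}
i\Lambda_t\db_a\partial_as=i\Lambda_t\bigl(\db_as\wedge k^{-1}\partial_as\bigr)+kR .
\end{equation}
The coefficients of the operator on the left converge in $C^\infty$ to those of the elliptic operator $i\Lambda\db\partial$. So it satisfies the $L^p$ elliptic estimates uniformly as $t\to0$. Fix $p>2n$. The Gagliardo--Nirenberg inequality \cite{Ni} gives $\|\nabla_as\|_{L^{2p}}^2\le C\|s\|_{C^0}\|s\|_{W^{2,p}}$, and so
\[
\|s\|_{W^{2,p}}\le C\bigl(\|\nabla_as\|_{L^{2p}}^2+\|R\|_{L^p}+\|s\|\bigr)\le C\|s\|_{C^0}\|s\|_{W^{2,p}}+C\delta .
\]
As $\|s\|_{C^0}\to0$, we obtain $\|s\|_{W^{2,p}}=O(\delta)$.

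By interpolation, $\|\omega_t-\omega\|_{C^m}\le C_m\|\omega_t-\omega\|_{C^0}^{1/2}\|\omega_t-\omega\|_{C^{2m}}^{1/2}=O(\delta)$. With (G3), this gives $R=O(\delta)$ in every $C^m$. Suppose now that $\|s\|_{W^{m+1,p}}=O(\delta)$ for some $m\ge1$. Since $W^{m,p}$ is a Banach algebra, $k^{-1}=(I+s)^{-1}$ is bounded in $W^{m,p}$, and the right side of \eqref{semi} is $O(\delta)$ in $W^{m,p}$. Hence $\|s\|_{W^{m+2,p}}=O(\delta)$. By induction and Sobolev embedding, $s=O(\delta)$ in every $C^m$. \qed

\section{Proof of Theorem \ref{main}(b)}

Fix a nonzero vector $e$ in a fibre of $E$. For each $t>0$, the Donaldson--Uhlenbeck--Yau theorem gives an $\omega_t$-Hermite--Einstein metric $H_t$ on $E$. Scale it so that $H_t(e,e)=1$.

The path $H_t$ is continuous at each $\tau\in(0,1]$. To see this, apply Theorem~\ref{est} as $t\to\tau$ from either side, with base form $\omega_\tau$, filtration $0\subset E$ and $h=H_\tau$. It gives constants $\rho_t>0$ with $\rho_tH_t\to H_\tau$ in $C^\infty$, and evaluating on $e$ shows that $\rho_t\to1$.

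Now apply Theorem~\ref{est} as $t\to0$. It gives a continuous path $f_t$ on some interval $(0,t_1]$, which we extend by $f_t=f_{t_1}$ for $t\ge t_1$. Let $a_t$ and $k_t$ be attached to $f_t$ and $H_t$ as before. Then
\[
u_t=f_tk_t^{-1/2}:(V,h)\to(E,H_t)
\]
is a continuous path of isometries. So $A_t$ is the pull-back by $u_t$ of the Chern connection of $H_t$, and it is HYM for $\omega_t$. Its $(0,1)$-part is
\[
k_t^{1/2}\circ(\db_V+a_t)\circ k_t^{-1/2}=\db_V+O(\delta)\qquad\text{in every }C^m .
\]
Both $A_t$ and $A_0$ are $h$-unitary, so $A_t-A_0=O(\delta)$ in every $C^m$. \qed

\begin{remark}
One may replace $h$ by any Hermite--Einstein metric $h'$ on $V$. By the Bochner formula the identity $(V,h)\to(V,h')$ is parallel. So $h'=h(w\,\cdot\,,w\,\cdot)$ for a parallel automorphism $w$, and it suffices to replace $u_t$ by $u_tw$.
\end{remark}

\section{Proof of Theorem \ref{main}(a)}\label{sec:a}

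This section is independent of the preceding ones. For the basic facts on saturated and reflexive sheaves, see \cite[Chapter V]{Ko}.

\begin{lemma}\label{subbundle}
Put $d(S)=c_1(S)\cdot[\omega]^{n-1}-\mu_{[\omega]}(E)\rk S$. Every saturated subsheaf $S\subset E$ with $d(S)=0$ is a subbundle.
\end{lemma}

\begin{proof}
We use induction on $\ell$. If $\ell=1$, then $S$ is $0$ or $E$ by stability. Otherwise, let $S'$ be the image of $S$ in $Q=E/E_1$. The function $d$ is additive in exact sequences, and is nonpositive on subsheaves of the semistable bundles $E_1$ and $Q$. Hence $d(S\cap E_1)=d(S')=0$. As $S\cap E_1$ is saturated in the stable bundle $E_1$, it equals $E_1$ or $0$.

If $S\cap E_1=E_1$, then $Q/S'=E/S$ is torsion-free. By induction $S'$ is a subbundle of $Q$, so its preimage $S$ is a subbundle of $E$.

If $S\cap E_1=0$, let $T$ be the saturation of $S'$ in $Q$. Then $0=d(S')\le d(T)\le0$, so $T$ is a subbundle of $Q$ by induction. The determinant of the injection $S\to T$ is a nonzero section of a line bundle of degree zero, so it vanishes nowhere. Thus $S\to T$ is an isomorphism outside codimension two. Both sheaves are reflexive, so it is an isomorphism. Hence $S$ is locally free and $S\to E\to Q$ is injective on fibres. The same then holds for $S\to E$.
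\end{proof}

Choose a ball $B$ about $[\omega]$ in which every class contains a K\"ahler form $\eta$ with $\frac12\omega\le\eta\le2\omega$. Let $\mathcal D(B)$ be the set of saturated subsheaves $S\subset E$ with $0<\rk S<r$ such that $\nu_S(\alpha)\le0$ for some $\alpha\in B$. Only these subsheaves matter in testing stability or semistability for classes in $B$, and $\mathfrak E\subset\mathcal D(B)$.

Fix a Hermitian metric on $E$, with curvature $F$. For a saturated subsheaf $S$, let $P_S$ be the orthogonal projection onto $S$, defined where $S$ is a subbundle. The Chern--Weil formula \cite[Lemma 3.2]{Si} states that
\[
2\pi n\;c_1(S)\cdot[\eta]^{n-1}=\int_X\tr(P_S\,i\Lambda_\eta F)\,\eta^n-\int_X|\db P_S|_\eta^2\,\eta^n .
\]
For $\frac12\omega\le\eta\le2\omega$, the first integral is bounded independently of $S$ and $\eta$. The second is nonnegative, and changes by at most a fixed factor as $\eta$ varies. If $S\in\mathcal D(B)$, then for some such $\eta$ the left side is bounded below by a constant independent of $S$. The second integral is then uniformly bounded for that $\eta$, and hence for all of them. Therefore
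\[
|c_1(S)\cdot\alpha^{n-1}|\le C\qquad\text{for all }S\in\mathcal D(B)\text{ and all }\alpha\in B .
\]

The classes $\alpha^{n-1}$ with $\alpha\in B$ span $H^{n-1,n-1}(X,\R)$. This is clear if $n=1$. If $n\ge2$, differentiating at $[\omega]$ shows that their span contains $[\omega]^{n-2}\cdot H^{1,1}(X,\R)$, which is the whole space by the hard Lefschetz theorem. By Poincar\'e duality, the classes $c_1(S)$ with $S\in\mathcal D(B)$ form a bounded subset of $H^{1,1}(X,\R)$. They are integral, so they are finite in number, and so are the polynomials $\nu_S$.

Each of these polynomials is nonnegative at $[\omega]$, since $E$ is semistable. Shrink $B$ so that those which are positive at $[\omega]$ are positive on all of $B$. For the new ball, every $S\in\mathcal D(B)$ has $\nu_S([\omega])=0$, and so is a subbundle by Lemma~\ref{subbundle}. Thus $\mathcal D(B)=\mathfrak E$, which proves (a). \qed

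\begin{remark}
Suppose that $E$ is semistable for some $\alpha\in B$. The proper nonzero terms of a Jordan--H\"older filtration for $\alpha$ lie in $\mathcal D(B)=\mathfrak E$, so $E$ is also sufficiently smooth for $\alpha$. Theorem~\ref{main}(b) therefore applies to paths of stable classes tending to $\alpha$, and the limit is an HYM connection on the graded object for $\alpha$. This recovers the extension stated in the concluding remark of \cite{CT}.
\end{remark}

\end{document}
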